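\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Pt}{\mathbf{P}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sd}{\mathcal{S}_{\C}^{\delta}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sub}{\mathit{Sub}}
\newcommand{\Mod}{\mathit{Mod}}
\newcommand{\Adm}{\mathit{Adm}}
\newcommand{\Nat}{\mathit{Nat}}
\newcommand{\Tp}{\mathit{Tp}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\U}{\mathcal{U}}

\title{The topos of types and the category of all models}
\author{Claude}
\date{Autonomous unpublished manuscript}

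\begin{document}
\maketitle

\begin{abstract}
Coumans showed that the topos of types $T(\C)$ of a coherent category $\C$ is the localic part of the geometric morphism determined by a class of models, provided that the class satisfies three saturation conditions. We remove these conditions. For every $\C$, we prove that $T(\C)$ is equivalent to a full subcategory of the category of set-valued functors on \emph{all} models of $\C$. It consists of the functors in which every element has a finite support and the elements with a given support are unchanged by ultrapowers. Two examples show that neither the supports nor the ultrapowers can be dispensed with. We also obtain $T(\C)$ as the localic part of a topos of sheaves on all models of cardinality at most $|\C|$. For presheaves we determine exactly which categories of models may be used, and give the optimal bound on the size of the models. Finally, we characterise the coherent functors which induce surjective, respectively open, morphisms between toposes of types.
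\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\section{Introduction}
Canonical extensions originate in the work of J\'onsson and Tarski \cite{JT}, and were developed for distributive lattices by Gehrke and J\'onsson \cite{GJ}. They have a simple semantic meaning. The prime filters of a distributive lattice $L$ are the models of the propositional theory presented by $L$, and the canonical extension $L^\delta$ consists of the order-preserving maps from the poset of all these models to $2$.

In first order logic the place of $L$ is taken by a coherent category $\C$. Coumans \cite{Cou} defined its canonical extension $\C^\delta$, and showed that Makkai's topos of types $T(\C)$ \cite{Mak81} is the topos of sheaves over a corresponding locale in the classifying topos $\Sh(\C,J_{coh})$. The main new theorem of \cite{Cou} connects $T(\C)$ with models. It states that, if a small full subcategory $\K$ of the category $\Mod(\C)$ of models satisfies three saturation conditions (M1)--(M3), then $T(\C)$ is the localic part of $\Set^\K\to \Sh(\C,J_{coh})$. In contrast with the propositional case, the models have to be specially chosen, and they are typically large. We recall the theorem in Section~\ref{sec:prelim}.

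In Section~\ref{sec:functors} we describe $T(\C)$ in terms of all models, with no hypothesis on $\C$. Let $X\colon \Mod(\C)\to\Set$ be a functor. A finite tuple $a$ of a model $M$ \emph{supports} $x\in X(M)$ if any two homomorphisms out of $M$ which agree on $a$ agree on $x$. Our main result (Theorem~\ref{thm:main}) is that $T(\C)$ is equivalent to the category of those $X$ in which every element has a support, and in which each ultrapower embedding $M\to M^\U$ induces a bijection between the elements supported by $a$ and those supported by its image. The morphisms are all natural transformations. A similar description of $\C^\delta$ follows.

In Section~\ref{sec:localic} we give a necessary and sufficient form of Coumans' theorem which also allows sheaves (Theorem~\ref{thm:localic}). With the topology of pure maps one may take for $\K$ all models of cardinality at most $\kappa$, for any $\kappa\ge|\C|$. With presheaves the conclusion holds if and only if (M2) and (M3) hold, and (M1) is redundant. In that case models of cardinality at most $2^{|\C|}$ suffice, and this bound cannot be lowered.

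One would most like to recover $T(\C)$ from the bare category $\Mod(\C)$, as one does for lattices. In Section~\ref{sec:prop} we show that this is impossible, even if one is also given the ultrapower functors and the topologies of pointwise convergence, or is instead given the supports (Theorem~\ref{thm:sharp}). In the same section we turn the two implications of \cite[Theorem 30]{Cou}, on the action of $T$ on morphisms, into equivalences valid for all coherent categories.

The use of finite supports for functors on saturated models goes back to Lascar \cite{Las} and Makkai \cite{Mak81}, who embedded toposes of types into functor categories. We claim no novelty for the case of Theorem~\ref{thm:main} in which $\K$ is a class of special models. Monoid actions have been studied from a related point of view by Rogers \cite{Rog} and by Li \cite{Li}, see also \cite{DLL}. The two functors in our proof follow the same pattern as Li's equivalence between finitely supported actions and sheaves. What is new is the treatment of models with no saturation or homogeneity, where the condition on pure maps is needed. Butz \cite{Butz}, Garner \cite{Gar} and Kanalas \cite{Kan} study logical descriptions and universal properties of the topos of types and its variants. The reconstruction theorems of \cite{Mak87,Lur,MY} use ultraproducts or condensed structure to recover the classifying topos or pretopos, which is in general not a full subcategory of the functors on models.

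\section{Canonical extension and types}
\label{sec:prelim}
In this section we fix notation and collect the results that we use. Numbers in references to \cite{Cou} are those of the arXiv version.

An embedding of a distributive lattice $L$ in a complete lattice is a \emph{canonical extension} if it is dense and compact. \emph{Dense} means that each element is a join of filter elements (meets of elements of $L$) and a meet of ideal elements (joins of elements of $L$). \emph{Compact} means that an inequality $\bigwedge F\le\bigvee I$, with $F,I\subseteq L$, already holds for finite subsets of $F$ and $I$. The canonical extension $L^\delta$ is unique up to isomorphism, and it is the lattice of upsets of the poset of prime filters of $L$, ordered by inclusion. A complete homomorphism out of $L^\delta$ is determined by its values on $L$. Each lattice homomorphism $f$ extends to a complete homomorphism $f^\delta$. See \cite[Section 2]{Cou}.

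Throughout, $\C$ is a small coherent category, and $|\C|$ is the number of its morphisms plus $\aleph_0$. A \emph{type} on $A\in\C$ is a prime filter in $\Sub(A)$. We write $\Tp(A)$ for the poset of types on $A$, and $\Sd(A)=\Sub(A)^\delta$ for its lattice of upsets. For $\alpha\colon A\to B$ and $\rho\in \Tp(A)$, put $\alpha_*\rho=\{V\mid \alpha^*V\in\rho\}$. The extension of $\alpha^*$ to $\Sd(B)$, again written $\alpha^*$, is inverse image under $\alpha_*$. Its left adjoint $\exists_\alpha$ sends $u$ to the upset generated by $\{\alpha_*\rho\mid\rho\in u\}$.

Let $\Pt$ be the category of pairs $(A,\rho)$ with $\rho\in \Tp(A)$. A morphism $(B,\sigma)\to(A,\rho)$ is a morphism $\alpha\colon B\to A$ of $\C$ with $\rho\subseteq\alpha_*\sigma$. It is a \emph{cover} if $\rho=\alpha_*\sigma$.

\begin{theorem}[{\cite[Theorem 26 and its proof, Theorem 29]{Cou}}]
\label{thm:site}
The topos $T(\C)$ is equivalent to the topos of sheaves on $\Pt$, where a sieve is covering iff it contains a cover. It is also equivalent to the topos of sheaves over the internal locale $\Sd$ in $\Sh(\C,J_{coh})$.
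\end{theorem}

We write $\phi_t\colon T(\C)\to \Sh(\C,J_{coh})$ for the resulting localic morphism. For a presheaf $Y$ on $\Pt$, restriction along $\alpha$ is written $s\mapsto s\cdot\alpha$. Call $s\in Y(B,\sigma)$ \emph{matching} for a cover $\alpha\colon (B,\sigma)\to(A,\rho)$ if $s\cdot\beta=s\cdot\gamma$ for all parallel $\beta,\gamma$ in $\Pt$ with $\alpha\beta=\alpha\gamma$. Then $Y$ is a sheaf iff restriction along each cover is a bijection onto the matching elements.

A \emph{model} is a coherent functor $M\colon\C\to\Set$, and a \emph{map} of models is a natural transformation. Models form an elementary class, in the language whose sorts and function symbols are the objects and morphisms of $\C$ \cite{MR77}. The cardinality $|M|$ is that of $\coprod_A M(A)$, and $\Mod_\kappa(\C)$ is the full subcategory of $\Mod(\C)$ on the models with $|M|\le\kappa$. A \emph{tuple} of $M$ is an element $a$ of some $M(A)$. Since $M$ preserves products, finitely many tuples combine to a single one. We write $\alpha a$ for $M(\alpha)(a)$, and $ha$ for the image of $a$ under a map $h$. The type of $a$ is
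$$t(a)=\{U\in \Sub(A)\mid a\in M(U)\}.$$
We have $t(\alpha a)=\alpha_*t(a)$ and $t(a)\subseteq t(ha)$. By completeness, compactness and the L\"owenheim--Skolem theorem, every type is realised in a model of cardinality at most $|\C|$.

A map $e$ is \emph{pure} if $t(ea)=t(a)$ for all $a$. Pure maps are injective and closed under composition, and $e$ is pure whenever some composite $ke$ is. The diagonal map $d_M\colon M\to M^\U$ into an ultrapower is pure.

By a \emph{category of models} we mean a subcategory $\K$ of $\Mod(\C)$, which need not be full or small. The coherent functor $\ev\colon\C\to\Set^\K$ is given by $\ev(A)(M)=M(A)$. Consider the following conditions.
\begin{itemize}
\item[(M1)] $\alpha\bigl[\bigcap_{U\in\rho}M(U)\bigr]=\bigcap_{U\in\rho}\alpha[M(U)]$ for all $M\in\K$, $\alpha\colon A\to B$ and $\rho\in \Tp(A)$.
\item[(M2)] Every type is realised in a member of $\K$.
\item[(M3)] If $M,N\in\K$, $a\in M(A)$, $b\in N(A)$ and $t(a)\subseteq t(b)$, then $ha=b$ for some $h\colon M\to N$ in $\K$.
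\end{itemize}

\begin{theorem}[{\cite[Theorem 40]{Cou}}]
\label{thm:cou}
If $\K$ is small and full and satisfies (M1)--(M3), then $\phi_t$ is the localic part of the geometric morphism $\Set^\K\to \Sh(\C,J_{coh})$ induced by $\ev$.
\end{theorem}

Our substitute for saturation is the following standard amalgamation lemma.

\begin{lemma}
\label{lem:amal}
Let $(a_i)$ and $(b_i)$ be families of tuples of models $M$ and $N$, with $t(a_{i_1},\dots,a_{i_n})\subseteq t(b_{i_1},\dots,b_{i_n})$ for all $n\ge0$ and all $i_1,\dots,i_n$. Then there are a pure map $e\colon N\to N'$ and a map $h\colon M\to N'$ with $ha_i=eb_i$ for all $i$. One may take $e$ to be the diagonal map into an ultrapower. Alternatively, one may arrange that $|N'|\le|\C|+|M|+|N|$.
\end{lemma}

\begin{proof}
Take a constant $c_m$ for each tuple $m$ of $M$, and consider the equations $\alpha(c_m)=c_{\alpha m}$ and $c_{a_i}=b_i$. A finite set of them involves a tuple $a$ made of finitely many $a_i$, with corresponding tuple $b$ of $N$, and a tuple $a'$ of further elements of $M$. The equations of the first kind, with the coincidences among the entries of $a$, define a subobject $W\in t(a,a')$. The projection of $W$ belongs to $t(a)\subseteq t(b)$, so the finite set can be solved in $N$. Hence all the equations can be solved simultaneously in an ultrapower of $N$, and a solution is the required $h$. For the last claim, pass to an elementary substructure containing the images of $M$ and $N$.
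\end{proof}

\begin{definition}
A category of models $\K$ is \emph{ample} if it satisfies (M2) and
\begin{itemize}
\item[(A)] if $M,N\in\K$, $a\in M(A)$, $b\in N(A)$ and $t(a)\subseteq t(b)$, then $ha=eb$ for some $h\colon M\to N'$ and some pure $e\colon N\to N'$ in $\K$.
\end{itemize}
\end{definition}

By Lemma~\ref{lem:amal}, $\Mod(\C)$ is ample, and so is $\Mod_\kappa(\C)$ for every $\kappa\ge|\C|$. Any $\K$ satisfying (M2) and (M3) is ample too. Applying (A) twice gives, for ample $\K$:
\begin{itemize}
\item[(A$'$)] if $t(a)\subseteq t(b)\cap t(b')$, with $a\in M(A)$ and $b,b'\in N(A)$, then $fa=eb$ and $ga=eb'$ for some $f,g\colon M\to N'$ and some pure $e\colon N\to N'$ in $\K$.
\end{itemize}

For $u\in\Sd(A)$, define a subfunctor $\widehat u$ of $\ev(A)$ by
$$\widehat u(M)=\{a\in M(A)\mid t(a)\in u\}.$$
The assignment $u\mapsto\widehat u$ preserves unions, intersections and pullbacks, and it sends $U\in \Sub(A)$ to $\ev(U)$. For a type $\rho$, we write $\widehat\rho$ for the subfunctor given by the principal upset ${\uparrow}\rho$.

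\section{The topos of types as a category of functors}
\label{sec:functors}
Let $\K$ be a category of models and $X\colon\K\to\Set$ a functor. We abbreviate $X(h)(x)$ to $hx$.

\begin{definition}
A tuple $a$ of $M\in\K$ \emph{supports} $x\in X(M)$ if, for all $f,g\colon M\to N$ in $\K$, $fa=ga$ implies $fx=gx$. We write $X(M,a)$ for the set of elements supported by $a$. A map $h\colon M\to N$ sends $X(M,a)$ into $X(N,ha)$. The functor $X$ is \emph{admissible} if
\begin{itemize}
\item[(S1)] every element of every $X(M)$ is supported by some tuple;
\item[(S2)] for every pure $e\colon M\to N$ in $\K$ and every tuple $a$ of $M$, the map $X(M,a)\to X(N,ea)$ is a bijection.
\end{itemize}
The admissible functors, with all natural transformations, form the category $\Adm(\K)$.
\end{definition}

Note that $X(M,\alpha b)\subseteq X(M,b)$, so the sets $X(M,a)$ form a directed family. It follows that an admissible functor sends pure maps to injections.

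\begin{theorem}
\label{thm:main}
For every coherent category $\C$ and every ample category of models $\K$, there is an equivalence $T(\C)\simeq \Adm(\K)$. In particular,
$$T(\C)\simeq \Adm(\Mod(\C)).$$
A functor on $\Mod(\C)$ is admissible iff it satisfies (S1) and satisfies (S2) for the diagonal maps $M\to M^\U$.
\end{theorem}

For a distributive lattice, parallel maps of models are equal and pure maps are invertible. So every functor is admissible, and we recover the propositional description. If $\K$ satisfies (M3), then (S2) is automatic: for pure $e$ there is an $h$ with $hea=a$, and $h$ induces the inverse bijection. For the category of all models both conditions matter, as we will see in Section~\ref{sec:sharp}.

For the rest of this section $\K$ is ample, and all models and maps lie in $\K$. The proof begins with a form of the Yoneda lemma.

\begin{lemma}
\label{lem:yoneda}
Let $X$ be admissible and let $a\in M(A)$ have type $\rho$. Then $\eta\mapsto\eta(a)$ is a bijection $\Nat(\widehat\rho,X)\to X(M,a)$.
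\end{lemma}

\begin{proof}
By naturality, $a$ supports $\eta(a)$. For each $b\in\widehat\rho(N)$, use (A) to choose a pure $e\colon N\to N'$ and $h\colon M\to N'$ with $ha=eb$. Any natural $\eta$ satisfies $e\eta(b)=h\eta(a)$. As $X(e)$ is injective, $\eta$ is determined by $\eta(a)$.

Now let $x\in X(M,a)$. Then $hx\in X(N',eb)$, so by (S2) there is a unique $\eta(b)\in X(N,b)$ with $e\eta(b)=hx$. We claim that, for all $g\colon N\to N_1$ and $h_1\colon M\to N_1$,
\begin{equation}
\label{eq:char}
h_1a=gb\quad\text{implies}\quad h_1x=g\eta(b).
\end{equation}
Since $t(eb)=t(b)\subseteq t(gb)$, there are a pure $e_1\colon N_1\to N_2$ and a map $k\colon N'\to N_2$ with $keb=e_1gb$. Then also $kha=e_1h_1a$. As $b$ supports $\eta(b)$ and $a$ supports $x$,
$$e_1g\eta(b)=ke\eta(b)=khx=e_1h_1x.$$
Cancelling $e_1$ proves \eqref{eq:char}.

Taking $b=a$ and identity maps in \eqref{eq:char} gives $\eta(a)=x$. For naturality, let $g\colon N\to N_1$, and let $e',h'$ be the maps chosen for $gb$, so that $h'a=e'gb$. By \eqref{eq:char}, $e'g\eta(b)=h'x=e'\eta(gb)$. Hence $g\eta(b)=\eta(gb)$.
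\end{proof}

A morphism $\alpha\colon(B,\sigma)\to(A,\rho)$ of $\Pt$ induces a natural transformation $\widehat\sigma\to\widehat\rho$, $b\mapsto\alpha b$. So an admissible $X$ determines a presheaf $RX$ on $\Pt$ by
$$RX(A,\rho)=\Nat(\widehat\rho,X).$$
By (M2) and Lemma~\ref{lem:yoneda}, these are sets even when $\K$ is large.

\begin{lemma}
\label{lem:sheaf}
For admissible $X$, the presheaf $RX$ is a sheaf.
\end{lemma}

\begin{proof}
Let $\alpha\colon(B,\sigma)\to(A,\rho)$ be a cover, and let $b\in M(B)$ have type $\sigma$. Then $a=\alpha b$ has type $\rho$. Lemma~\ref{lem:yoneda} identifies restriction along $\alpha$ with the inclusion $X(M,a)\subseteq X(M,b)$. It remains to show that $a$ supports $\eta(b)$ whenever $\eta\colon\widehat\sigma\to X$ is matching.

Let $f,g\colon M\to N$ with $fa=ga$. Then $c=(fb,gb)$ lies in $N(B\times_AB)$. The projections are morphisms $\pi_1,\pi_2\colon(B\times_AB,t(c))\to(B,\sigma)$ of $\Pt$ with $\alpha\pi_1=\alpha\pi_2$. Hence $\eta\cdot\pi_1=\eta\cdot\pi_2$. Evaluating at $c$ gives $\eta(fb)=\eta(gb)$, that is, $f\eta(b)=g\eta(b)$.
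\end{proof}

Conversely, let $Y$ be a sheaf on $\Pt$ and $M$ a model. The category of elements of $M$ is cofiltered, because $M$ preserves finite limits. Each of its morphisms $\alpha\colon(B,b)\to(A,a)$ is a cover $(B,t(b))\to(A,t(a))$. So
$$LY(M)=\operatorname*{colim}_{(A,a)}\,Y(A,t(a))$$
is a filtered colimit with injective transition maps. Write $[s,a]$ for the class of $s\in Y(A,t(a))$. Then $s\mapsto[s,a]$ is injective, and $[s,\alpha b]=[s\cdot\alpha,b]$.

For $\rho\subseteq\rho'$, write $s|\rho'$ for restriction along the morphism $(A,\rho')\to(A,\rho)$ given by the identity of $A$. We make $LY$ a functor on $\K$ by setting $h[s,a]=[s|t(ha),ha]$.

\begin{lemma}
\label{lem:stalk}
For every $a\in M(A)$, the map $s\mapsto[s,a]$ is a bijection $Y(A,t(a))\to LY(M,a)$. Consequently $LY$ is admissible.
\end{lemma}

\begin{proof}
The formula for $h[s,a]$ shows that $a$ supports $[s,a]$. Conversely, let $a$ support $x$, and write $x=[s,b]$ with $b\in M(B)$. After replacing $b$ by $(b,a)$, we may assume that $a=\alpha b$ for some $\alpha\colon B\to A$. We show that $s$ is matching for the cover $\alpha\colon(B,t(b))\to(A,t(a))$.

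Let $\beta,\gamma\colon(C,\theta)\to(B,t(b))$ satisfy $\alpha\beta=\alpha\gamma$, and let $c\in N(C)$ have type $\theta$. Both $t(\beta c)$ and $t(\gamma c)$ contain $t(b)$. By (A$'$) there are a pure $e\colon N\to N'$ and $f,g\colon M\to N'$ with $fb=\beta ec$ and $gb=\gamma ec$. Then $fa=ga$, and therefore
$$[s\cdot\beta,ec]=fx=gx=[s\cdot\gamma,ec],$$
where we use $t(ec)=\theta$. So $s\cdot\beta=s\cdot\gamma$. As $Y$ is a sheaf, $s=s_0\cdot\alpha$ for some $s_0$, and $x=[s_0,a]$.

Condition (S1) is clear. Under the bijections just found, a pure map acts as the identity of $Y(A,t(a))$, which gives (S2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:site} and the last two lemmas, we have functors $L\colon T(\C)\to \Adm(\K)$ and $R\colon \Adm(\K)\to T(\C)$. Define
$$Y(A,\rho)\to RLY(A,\rho),\qquad s\mapsto\bigl(b\mapsto[s|t(b),b]\bigr).$$
This is natural in $(A,\rho)$ and in $Y$. Its composite with evaluation at a realisation of $\rho$ is the bijection of Lemma~\ref{lem:stalk}, so it is a bijection by Lemma~\ref{lem:yoneda}. Next define
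$$LRX(M)\to X(M),\qquad[\eta,a]\mapsto\eta(a).$$
This is natural in $M$ and in $X$. By the same two lemmas, it maps $LRX(M,a)$ bijectively onto $X(M,a)$. By (S1), its domain and codomain are the directed unions of these sets, so it is a bijection. Thus $L$ and $R$ are inverse equivalences.

For the last assertion, let $X\colon \Mod(\C)\to\Set$ satisfy (S2) for diagonal maps, and let $e\colon M\to N$ be pure. Lemma~\ref{lem:amal} gives an ultrafilter $\U$ and a map $k\colon N\to M^\U$ with $ke=d_M$. So $X(e)$ is injective on $X(M,a)$. Let $y\in X(N,ea)$. Then $ky=d_Mx$ for some $x\in X(M,a)$. The maps $d_N$ and $e^\U k$ from $N$ to $N^\U$ agree on $ea$, whence
$$d_Ny=e^\U ky=e^\U d_Mx=d_Nex.$$
Since $X(d_N)$ is injective on $X(N,ea)$, we conclude that $y=ex$.
\end{proof}

\subsection{Recovering the canonical extension}
We now locate $\C^\delta$ among the admissible functors.

\begin{lemma}
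\label{lem:hat}
For every $v\in\Sd(B)$, the functor $\widehat v$ is admissible.
\end{lemma}

\begin{proof}
Each tuple supports itself, and pure maps are injective. So it remains to prove surjectivity in (S2). Let $e\colon M\to N$ be pure, let $a\in M(A)$, and let $y\in\widehat v(N)$ be supported by $ea$. Let $p,q\colon A\times B\times B\to A\times B$ be the projections and $\Delta$ their equaliser.

We claim that $p^*W\wedge q^*W\le\Delta$ for some $W\in t(ea,y)$. If not, some prime filter contains all these meets and omits $\Delta$. It is realised in $\K$ by a triple $(c,b,b')$ with $b\ne b'$. By (A$'$), there are a pure map $k$ and maps $f,g$ with $f(ea,y)=k(c,b)$ and $g(ea,y)=k(c,b')$. Then $f$ and $g$ agree on $ea$ but not on $y$, a contradiction.

The projection of $W$ to $A$ belongs to $t(ea)=t(a)$, so $(a,b)\in M(W)$ for some $b$. As $W$ is single-valued in every model, $eb=y$ and $a$ supports $b$. Finally, $t(b)=t(y)\in v$.
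\end{proof}

Call a subfunctor $H$ of $\ev(A)$ \emph{pure} if $ea\in H(N)$ implies $a\in H(M)$ for every pure $e\colon M\to N$. By (A) and (M2), $u\mapsto\widehat u$ is an order isomorphism from $\Sd(A)$ onto the pure subfunctors of $\ev(A)$.

\begin{corollary}
The canonical extension $\C^\delta$ is equivalent to the category whose objects are the pure subfunctors of the functors $\ev(A)$, and whose morphisms are all natural transformations. In particular, this holds for $\K=\Mod(\C)$.
\end{corollary}

\begin{proof}
By definition, the objects of $\C^\delta$ are the pairs $(A,u)$ with $u\in\Sd(A)$. A morphism $(A,u)\to(B,v)$ is an $r\in\Sd(A\times B)$ such that $\widehat r$ is a single-valued relation from $\widehat u$ to $\widehat v$ and $u\le\exists_\pi r$, where $\pi$ is the projection to $A$.

The graph of a natural transformation $\widehat u\to\widehat v$ is pure, because pure maps are injective and $\widehat u$ is pure. So it equals $\widehat r$ for a unique $r$, and $u\le\exists_\pi r$ by (M2).

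Conversely, let $r$ be a morphism and $a\in\widehat u(M)$. Some $\theta\in r$ has $\pi_*\theta\subseteq t(a)$. Realising $\theta$ and applying (A), we obtain a pure $e\colon M\to N$ and a $y$ with $(ea,y)\in\widehat r(N)$. Since $\widehat r$ is single-valued, $ea$ supports $y$. By Lemma~\ref{lem:hat}, $y=eb$ for some $b$, and then $(a,b)\in\widehat r(M)$. So $\widehat r$ is the graph of a natural transformation.

Identities clearly correspond. The graph associated with a composite in $\C^\delta$ contains the composite of the two graphs, and hence equals it.
\end{proof}

\section{The topos of types as a localic part}
\label{sec:localic}
In this section $\K$ is an essentially small category of models, not assumed to be ample. We regard a Grothendieck topology $J$ on $\K^\op$ as a system of covering cosieves in $\K$, so that sheaves are functors $\K\to\Set$. The sheafification of $\ev$ induces a geometric morphism
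$$\phi_J\colon \Sh(\K^\op,J)\to \Sh(\C,J_{coh}).$$
For $a\in M(A)$ and $b\in N(A)$, let $S_{a,b}$ be the cosieve of all $g\colon N\to N'$ in $\K$ such that $gb=ha$ for some $h\colon M\to N'$ in $\K$.

\begin{theorem}
\label{thm:localic}
Let $J$ be a topology on $\K^\op$ in which every covering cosieve contains a pure map. The following are equivalent.
\begin{enumerate}
\item[(i)] The localic part of $\phi_J$ is $\phi_t\colon T(\C)\to \Sh(\C,J_{coh})$.
\item[(ii)] $\K$ satisfies (M2), and $S_{a,b}$ is covering whenever $t(a)\subseteq t(b)$.
\end{enumerate}
\end{theorem}

We deduce this from a criterion which applies to any topos. It isolates the argument behind Theorem~\ref{thm:cou}.

\begin{proposition}
\label{prop:crit}
Let $\E$ be a Grothendieck topos and $G\colon\C\to\E$ a coherent functor. The localic part of the induced morphism $\E\to \Sh(\C,J_{coh})$ is $\phi_t$ iff each map $G_A\colon \Sub(A)\to \Sub_\E(GA)$ is a canonical extension.
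\end{proposition}

\begin{proof}
The localic part is given by the direct image of the subobject classifier, which is the internal locale $A\mapsto \Sub_\E(GA)$; see \cite[A4.6, C1.6]{Joh}. So it is $\phi_t$ iff there is a natural family of order isomorphisms $\theta_A\colon\Sd(A)\to \Sub_\E(GA)$.

Such a family commutes with pullbacks, and hence with their left adjoints. For a subobject $m\colon U\to A$, we get $\theta_A(U)=\theta_A(\exists_m1)=\exists_{Gm}1=GU$. So $G_A$ is a canonical extension.

Conversely, if each $G_A$ is a canonical extension, it extends to an isomorphism $\theta_A$. For $\alpha\colon A\to B$, the maps $\theta_A\alpha^*$ and $(G\alpha)^*\theta_B$ are complete homomorphisms which agree on $\Sub(B)$. They are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localic}]
The subobjects of the sheafification of $\ev(A)$ correspond to the $J$-closed subfunctors of $\ev(A)$. Their meets are intersections, and their joins are closures of unions. Each $\widehat u$ is closed, because every covering cosieve contains a pure map. So $u\mapsto\widehat u$ is a complete homomorphism from $\Sd(A)$ to the closed subfunctors, and it is the only one extending $U\mapsto \ev(U)$. By Proposition~\ref{prop:crit}, (i) holds iff this homomorphism is bijective for every $A$.

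If (M2) holds, it is injective. If a type $\rho$ is not realised in $\K$, it identifies the upsets ${\uparrow}\rho$ and ${\uparrow}\rho\setminus\{\rho\}$. So injectivity for all $A$ is equivalent to (M2).

Suppose that it is surjective, and let $t(a)\subseteq t(b)$. The closure of the subfunctor generated by $a$ has the form $\widehat u$, so it contains $b$. This says precisely that $S_{a,b}$ is covering.

Conversely, suppose that these cosieves are covering, and let $H\subseteq \ev(A)$ be closed. Let $u$ be the upset generated by the types of elements of $H$, so that $H\subseteq\widehat u$. If $b\in\widehat u(N)$, then $t(a)\subseteq t(b)$ for some element $a$ of $H$. Every map in $S_{a,b}$ sends $b$ into $H$, so $b\in H(N)$. Hence $H=\widehat u$.
\end{proof}

Call a cosieve $S$ on $M$ a \emph{pure cover} if, for every $g\colon M\to N$ in $\K$, there is a pure $e\colon N\to N'$ in $\K$ with $eg\in S$. Maximal cosieves are pure covers, and pure covers are stable by definition. The transitivity axiom holds because pure maps compose. We thus obtain a topology $J_{pure}$, the largest one to which Theorem~\ref{thm:localic} applies.

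On $\Mod_\kappa(\C)$, with $\kappa\ge|\C|$, Lemma~\ref{lem:amal} shows that a cosieve is a pure cover iff it contains a pure map. For Boolean $\C$ this is the atomic topology on models and elementary embeddings, which is studied for instance in \cite{Kih}.

\begin{corollary}
\label{cor:all}
The localic part of $\Sh(\K^\op,J_{pure})\to \Sh(\C,J_{coh})$ is $\phi_t$ iff $\K$ is ample. In particular, for every coherent category $\C$ and every $\kappa\ge|\C|$, the hyperconnected localic factorisation has the form
$$\Sh(\Mod_\kappa(\C)^\op,J_{pure})\longrightarrow T(\C)\xrightarrow{\ \phi_t\ }\Sh(\C,J_{coh}).$$
\end{corollary}

\begin{proof}
Condition (A) says that $S_{a,b}$ contains a pure map whenever $t(a)\subseteq t(b)$. We have $eg\in S_{a,b}$ iff $e\in S_{a,gb}$, and $t(b)\subseteq t(gb)$. So (A) holds iff all these cosieves are pure covers.
\end{proof}

\subsection{Presheaves and the size of the models}
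For the trivial topology we obtain the exact range of validity of Theorem~\ref{thm:cou}.

\begin{corollary}
\label{cor:presheaf}
The localic part of $\Set^\K\to \Sh(\C,J_{coh})$ is $\phi_t$ iff $\K$ satisfies (M2) and (M3). These two conditions imply (M1).
\end{corollary}

\begin{proof}
The cosieve $S_{a,b}$ contains the identity iff $b=ha$ for some $h$ in $\K$. This gives the first claim. For (M1), let $N\in\K$ and $b\in\bigcap_{U\in\rho}\alpha[N(U)]$. Taking $U=\alpha^*V$ shows that $\alpha_*\rho\subseteq t(b)$. Let $a$ realise $\rho$ in $\K$. By (M3), $h(\alpha a)=b$ for some $h$. Then $ha\in\bigcap_{U\in\rho}N(U)$ and $\alpha(ha)=b$. The other inclusion is trivial.
\end{proof}

The classes proposed in \cite{Cou} consist of special models. Without assumptions on cardinal arithmetic, the usual construction of these takes place at a strong limit cardinal. Much smaller models are enough.

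\begin{proposition}
\label{prop:size}
Every coherent category $\C$ has a small full category of models, each of cardinality at most $2^{|\C|}$, which satisfies (M2) and (M3). For every infinite $\kappa$ there is a $\C$ with $|\C|=\kappa$ such that every member of every category of models satisfying (M2) and (M3) has cardinality at least $2^\kappa$.
\end{proposition}

\begin{proof}
Let $\mu=2^{|\C|}$. There are at most $\mu$ types. For each type $\rho$, choose a model $M^0_\rho$ of cardinality at most $\mu$ which realises it. We build chains of pure inclusions $M^0_\rho\subseteq M^1_\rho\subseteq\cdots$ of models of cardinality at most $\mu$, and sets $H^n$ of at most $\mu$ maps of the form $M^n_\rho\to M^{n+1}_\sigma$, such that
\begin{enumerate}
\item[(a)] if $a\in M^n_\rho(A)$, $b\in M^n_\sigma(A)$ and $t(a)\subseteq t(b)$, then some map $M^n_\rho\to M^{n+1}_\sigma$ in $H^n$ sends $a$ to $b$;
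\item[(b)] for $n>0$, each map $M^{n-1}_\rho\to M^n_\sigma$ in $H^{n-1}$ extends to a map $M^n_\rho\to M^{n+1}_\sigma$ in $H^n$.
\end{enumerate}
For fixed $n$ and $\sigma$ there are at most $\mu$ requirements. By Lemma~\ref{lem:amal}, each can be met by passing to a pure extension of the target of cardinality at most $\mu$, and it stays met in further extensions. We treat them one after another, taking unions at limit stages, to obtain $M^{n+1}_\sigma$. The full subcategory on the unions $\bigcup_nM^n_\rho$ satisfies (M2) and (M3).

For the second claim, let $\C$ be the Boolean syntactic category of the complete theory of $\kappa$ independent unary predicates. There are $2^\kappa$ types in one variable, and all maps of models are pure. By (M3) with $A=1$, every member of $\K$ maps to any given $N\in\K$. By (M2), $N$ then realises all $2^\kappa$ types.
\end{proof}

Thus, for countable $\C$, presheaves may require models of the size of the continuum, while sheaves on countable models always suffice. In particular, the topology cannot be omitted from Corollary~\ref{cor:all}.

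\section{Further properties of the topos of types}
\label{sec:prop}
We first consider the morphisms $T(F)$, and then ask how much structure on the category of models is needed to determine $T(\C)$.

\subsection{Surjective and open morphisms}
Let $F\colon\C\to\D$ be a coherent functor. It is \emph{conservative} if each $F_A\colon \Sub(A)\to \Sub(FA)$ is an order-embedding.

\begin{definition}
The functor $F$ is \emph{weakly Heyting} if the following holds for all $\alpha\colon A\to B$ in $\C$, all $U,V\in \Sub(A)$ and all $W\in \Sub(FB)$. If $(F\alpha)^*W\wedge FU\le FV$, then there is a $Z\in \Sub(B)$ with $W\le FZ$ and $\alpha^*Z\wedge U\le V$.
\end{definition}

If $\C$ and $\D$ are Heyting categories, this says that $F$ preserves $\forall_\alpha(U\to V)$, that is, that $F$ is a Heyting functor.

\begin{theorem}
\label{thm:mor}
For any coherent functor $F\colon\C\to\D$, the geometric morphism $T(F)\colon T(\D)\to T(\C)$ is
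\begin{enumerate}
\item[(i)] a surjection iff $F$ is conservative;
\item[(ii)] open iff $F$ is weakly Heyting.
\end{enumerate}
\end{theorem}

Sufficiency in (i), and in (ii) for Heyting categories, is \cite[Theorem 30]{Cou}; the latter is due to Makkai and Reyes \cite{MR95}. We use two facts from \cite[Propositions 31 and 32]{Cou}. First, $T(F)^*$ acts on the subobjects of objects of $\C$ by the maps $F^\delta_A\colon\Sd(A)\to\mathcal S_\D^\delta(FA)$. Second, $T(F)$ is open if the left adjoints $\lambda_A$ of these maps are natural in $A$ and satisfy Frobenius reciprocity.

\begin{proof}
If $T(F)$ is a surjection, then each $F_A^\delta$ is an order-embedding, and so is its restriction $F_A$. This completes (i).

For $\alpha\colon A\to B$ and $u,v\in\Sd(A)$, let $[u,v]_\alpha=\forall_\alpha(u\to v)$. It is the largest $z$ with $\alpha^*z\wedge u\le v$. We first show that $F$ is weakly Heyting iff
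\begin{equation}
\label{eq:forall}
F^\delta[u,v]_\alpha=[F^\delta u,F^\delta v]_{F\alpha}\quad\text{for all }\alpha,u,v.
\end{equation}
The inequality $\le$ always holds. Let $x$ be a filter element and $y$ an ideal element of $\Sd(A)$. Then
\begin{align*}
[x,y]_\alpha&=\bigvee\{Z\mid \alpha^*Z\wedge U\le V\text{ for some }U\ge x,\ V\le y\},\\
[F^\delta x,F^\delta y]_{F\alpha}&=\bigvee\{W\mid (F\alpha)^*W\wedge FU\le FV\text{ for some }U\ge x,\ V\le y\},
\end{align*}
where $U,V\in \Sub(A)$, $Z\in \Sub(B)$ and $W\in \Sub(FB)$. Indeed, if $p$ is a filter element with $\alpha^*p\wedge x\le y$, compactness gives $Z\ge p$, $U\ge x$ and $V\le y$ with $\alpha^*Z\wedge U\le V$. The second formula follows in the same way, since $F^\delta x=\bigwedge_{U\ge x}FU$ and $F^\delta y=\bigvee_{V\le y}FV$.

If $F$ is weakly Heyting, these formulas give \eqref{eq:forall} for $x$ and $y$. The general case follows because $F^\delta$ is a complete homomorphism, and $[-,-]$ turns joins in its first argument and meets in its second into meets. Conversely, assume \eqref{eq:forall} and let $(F\alpha)^*W\wedge FU\le FV$. Then $W$ lies below the directed join $\bigvee\{FZ\mid\alpha^*Z\wedge U\le V\}$. By compactness it lies below one $FZ$.

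If $T(F)$ is open, its inverse image is a Heyting functor \cite[C3.1]{Joh}, so \eqref{eq:forall} holds. Conversely, taking left adjoints in the variable $v$ in \eqref{eq:forall} gives
$$u\wedge\alpha^*\lambda_B(w)=\lambda_A\bigl(F^\delta u\wedge(F\alpha)^*w\bigr).$$
For $u=1$ this is naturality of $\lambda$, and for $\alpha=\mathrm{id}$ it is Frobenius reciprocity. So $T(F)$ is open.
\end{proof}

\subsection{What the category of models does not determine}
\label{sec:sharp}
Theorem~\ref{thm:main} uses two pieces of structure on $\Mod(\C)$. One is the class of pure maps. By Lemma~\ref{lem:amal}, these are the maps $M\to N$ through which some diagonal $M\to M^\U$ factors. The other is the notion of support.

Say that an equivalence $\Phi$ between categories of models \emph{respects supports} if, for each tuple $a$ of a model $M$, there is a tuple $a'$ of $\Phi M$ such that $(\Phi f)a'=(\Phi g)a'$ implies $fa=ga$, and the same holds for an inverse of $\Phi$.

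\begin{theorem}
\label{thm:sharp}
For each of the following two properties, there are countable coherent categories $\C,\C'$ with $T(\C)\not\simeq T(\C')$ and an equivalence $\Mod(\C)\simeq \Mod(\C')$ having that property.
\begin{enumerate}
\item[(i)] The equivalence respects supports.
\item[(ii)] The equivalence commutes with all ultrapower functors and their diagonal maps, and it is a homeomorphism on each hom-set for the topology of pointwise convergence.
\end{enumerate}
\end{theorem}

Lascar \cite{Las} showed that the bare category of models does suffice for a class of $\omega$-categorical theories. It is known that abstract structure can forget the topology of pointwise convergence \cite{BEKP}. Item (ii) shows that, for coherent theories, restoring this topology is not enough.

\begin{proof}
We take syntactic categories of coherent theories. A tuple is then a finite sequence of elements satisfying a formula.

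(i) The first theory has one sort and a binary relation complementary to equality. Its models are sets, and its maps are injections. The second theory has in addition distinct constants $c_n$, $n\in\omega$. The functor $M\mapsto M\sqcup\omega$ is an equivalence. It respects supports, since all maps agree on the constants.

The subterminal objects of a topos of types are the upsets of $\Tp(1)$. For the first theory there are infinitely many, as finite sets of different sizes satisfy different coherent sentences. For the second there are two, as all its models are elementarily equivalent.

(ii) The theory of $\C$ has sorts $A_n$ and propositional symbols $P_n$, for $n\in\omega$. Its axioms are
$$P_m\wedge P_n\vdash\bot\quad(m\ne n),\qquad\vdash\exists x{:}A_n.\top,\qquad\vdash_{x,y:A_n}x=y\vee P_n.$$
Up to isomorphism there is one model $O$ in which no $P_n$ holds, and all its sorts are singletons. Any other model is given by a pair $(n,Z)$, where $P_n$ holds, $Z$ is the non-empty set interpreting $A_n$, and the remaining sorts are singletons.

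The theory of $\C'$ has one sort $A$ and propositional symbols $P$ and $Q_n,Q_n'$, for $n\ge1$. Its axioms are
\begin{gather*}
Q_m\wedge Q_n\vdash\bot\quad(m\ne n),\qquad Q_n\wedge Q'_n\vdash\bot,\qquad P\dashv\vdash Q_n\vee Q_n',\\
\vdash\exists x{:}A.\top,\qquad\vdash_{x,y:A}x=y\vee P.
\end{gather*}
There is one model $O$ in which $P$ fails, and its sort is a singleton. Any other model is given by a pair $(n,Z)$. Here $Z$ is the non-empty set interpreting $A$, and $n$ is the index for which $Q_n$ holds, or $0$ if there is none.

For both theories, the maps $(n,Z)\to(n,Z')$ are the functions $Z\to Z'$, with the product topology. The maps $O\to(n,Z)$ are the elements of $Z$, with the discrete topology. The only other map is the identity of $O$. Ultrapowers fix $O$ and send $(n,Z)$ to $(n,Z^\U)$, with the evident diagonals. So we have an equivalence as in (ii).

Call an object of a topos \emph{inhabited} if it has no morphism to a subterminal object other than $1$. We distinguish the two toposes by the following property:
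\begin{center}
some inhabited object has a morphism to every inhabited object.
\end{center}
By Theorem~\ref{thm:main} we may work with admissible functors on all models. These are closed under pointwise finite products, so subterminal objects have at most one element at each model.

For either theory, $X$ is inhabited iff $X(O)\ne\emptyset$. Indeed, if $X(O)\ne\emptyset$, then all values of $X$ are non-empty, since $O$ maps to every model. If $X(O)=\emptyset$, then $X$ maps to $\widehat u$, where $u$ is $\Tp(1)$ with its least element, the type realised in $O$, removed. This is a proper subterminal object by Lemma~\ref{lem:hat}.

For $\C'$, the functor $\ev(A)$ is admissible by Lemma~\ref{lem:hat}, and it is represented by $O$. It is inhabited, and by the Yoneda lemma it maps to every inhabited object. So $T(\C')$ has the property.

For $\C$, let $X$ be inhabited and $x\in X(O)$. A support of $x$ involves only finitely many sorts. Choose $n$ such that $A_n$ is not among them. The two maps $f,g\colon O\to(n,\{0,1\})$ agree on the support, so $fx=gx$. But $f$ and $g$ differ on the only element of $O(A_n)$. Hence there is no natural transformation from $X$ to the inhabited object $\ev(A_n)$. So $T(\C)$ does not have the property.
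\end{proof}

\end{document}
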